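\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclarePairedDelimiter\floor{\lfloor}{\rfloor}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\oM}{\overline{\mathcal{M}}}
\newcommand{\TR}{\mathrm{TR}}

\begin{document}

\title[Zvonkine's formula for all descendants]{Zvonkine's formula and topological recursion for all descendants of the orbifold line}
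\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Zvonkine's $qr$-ELSV formula, and the corresponding topological recursion, from completed cycles to all descendant Gromov--Witten invariants of the orbifold projective line relative to a point. We also prove topological recursion for the equivariant theory.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\PP^1[q]$ be the projective line with a $\Z_q$-point at $0$. We study its Gromov--Witten theory relative to $\infty$. The invariants $\langle\,\cdots\,|\,\mu\rangle_g$ count connected curves of genus $g$ with $n\geq1$ labelled points over $\infty$, of contact orders $\mu=(\mu_1,\dots,\mu_n)$. The other marked points carry descendants $\tau_k$ of
\begin{itemize}
\item the class $\gamma_q=\mathrm{pt}/q$ of the orbifold point,
\item the units $\gamma_1,\dots,\gamma_{q-1}$ of the twisted sectors, where $\gamma_a$ has age $a/q$,
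\item the unit $1$.
\end{itemize}
Put $(c)_k=c(c+1)\cdots(c+k-1)$ and $H_k=\sum_{i=1}^k1/i$. For $k\geq0$ and $1\leq a\leq q$ we define
\[
\sigma_{q(k-1)+a}=q\,(a/q)_k\,\tau_k(\gamma_a),\qquad
\theta_{qk}=k!\,\big(\tau_{k+1}(1)+H_k\,\tau_k(\gamma_q)\big).
\]
Together with $\tau_0(1)$, which is removed by the string equation, these form a basis of all insertions. An invariant whose insertions have indices $e_1,\dots,e_m$ vanishes unless $\sum_le_l=q(2g-2+n)+|\mu|$.

The Gromov--Witten/Hurwitz correspondence \cite{OPa} identifies $\sigma_{qr}=r!\,\tau_r(\mathrm{pt})$ with the completed $(r+1)$-cycle. Hence $\langle\sigma_{qr}^b\,|\,\mu\rangle_g$ is a $q$-orbifold $r$-spin Hurwitz number. Zvonkine's formula \cite{Zvo,KLPS} writes this number as an integral of a Chiodo class. It is equivalent to topological recursion on the curve $x=\log z-z^{qr}$, $y=z^q$, see \cite{SSZ,LPSZ}. Borot, Kramer, Lewanski, Popolitov and Shadrin \cite{BKLPS} proved it for $r=2$ and for $g=0$. Dunin-Barkowski, Kramer, Popolitov and Shadrin \cite{DKPS} proved it in general.

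Several extensions are known. Bychkov, Dunin-Barkowski, Kazarian and Shadrin \cite{BDKSb} proved the recursion for two large families of weighted Hurwitz numbers. These include arbitrary completed cycles with an arbitrary profile over $0$, where the curve is $x=\log z-G(Q(z))$, $y=Q(z)$ for polynomials $G$ and $Q$. Double Hurwitz numbers are expressed as sums of Chiodo integrals in \cite{BDKLM}. Leaky Hurwitz numbers and further weights are treated in \cite{HK,ABDKSd}. From the point of view of Gromov--Witten theory, completed cycles account only for descendants of the point class. Here we allow all insertions.

For $1\leq q\leq N$ and $1\leq a_i\leq N$, let $\mathrm C^{N,q}_g(a_1,\dots,a_M)\in H^*(\oM_{g,M})$ be the Chiodo class \cite{Chi}. It is the push-forward of $c(-R\pi_*\mc L)$ from the space of roots $\mc L^{N}\cong\omega_{\log}^{q}(-\sum a_ip_i)$, and its degree zero part is $N^{2g-1}$. We write $\bar\mu_i$ for the representative of $-\mu_i$ modulo $N$ in $[N]=\{1,\dots,N\}$.

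\begin{theorem}[ELSV formula with descendants]\label{thm:elsv}
Let $I\sqcup J=[m]$ and $2g-2+n+m>0$. Take integers $e_l>-q$ for $l\in I$, and $e_l\in q\Z_{\geq0}$ for $l\in J$. Let $N$ be an integer such that
\[
N\geq q+\sum_{l=1}^m\max(e_l,0),\qquad b\coloneqq\frac{q(2g-2+n)+|\mu|-\sum_le_l}{N}\in\Z .
\]
Then
\begin{multline}\label{eq:elsv}
\Big\langle \exp(\sigma_N)\prod_{l\in I}\sigma_{e_l}\prod_{l\in J}(\theta_{e_l}-\sigma_{N+e_l})\,\Big|\,\mu\Big\rangle_g
=\frac{N^{2g-2+n+|I|+b}}{q^{2g-2+n}}\prod_{i=1}^n\frac{(\mu_i/N)^{\floor{\mu_i/N}}}{\floor{\mu_i/N}!}\\
\times\int_{\oM_{g,n+m}}\frac{\mathrm C^{N,q}_g(\bar\mu_1,\dots,\bar\mu_n,q+e_1,\dots,q+e_m)\,\prod_{l\in J}\psi_{n+l}}{\prod_{i=1}^n\big(1-\frac{\mu_i}{N}\psi_i\big)} .
\end{multline}
\end{theorem}

The case $m=0$, $N=qr$ is Zvonkine's $qr$-ELSV formula. If $b=0$, the left-hand side reduces to $\langle\prod_I\sigma_{e_l}\prod_J\theta_{e_l}\,|\,\mu\rangle_g$ for dimension reasons, and every large $N$ is allowed. So \emph{every} invariant with $2g-2+n+m>0$, written in the basis $\sigma,\theta$, is a single Chiodo integral.

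We deduce this formula from a statement on topological recursion. For a linear combination $\bT$ of insertions, set $h_{g;\mu}=\langle\exp(\bT)\,|\,\mu\rangle_g$ and
\begin{equation}\label{eq:omega}
\omega_{g,n}=\sum_{\mu_1,\dots,\mu_n\geq1}h_{g;\mu}\prod_{i=1}^nd(X_i^{\mu_i})+\delta_{g,0}\delta_{n,2}\frac{dX_1dX_2}{(X_1-X_2)^2}.
\end{equation}
Let $Q,P,A$ be polynomials of bounded degrees, with $Q$ monic of degree $q$, $Q(0)=A(0)=0$ and $A'(0)\neq0$. They define a spectral curve
\begin{equation}\label{eq:curve}
x=\log X=\log z-\frac{P(z)}{A'(Q(z))},\qquad y=A(Q(z)),\qquad B=\frac{dz_1dz_2}{(z_1-z_2)^2}.
\end{equation}
They also define $\bT=\sum_es_e\sigma_e+\sum_ec_e\theta_e$, by expansion at infinity in $\zeta=Q(z)^{1/q}=z+O(1)$:
\begin{equation}\label{eq:times}
A'(\zeta^q)=1-\sum_ec_e\zeta^e,\qquad
P(z)-A'(\zeta^q)\log\frac z\zeta=\sum_{e>-q}s_e\zeta^e+O(\zeta^{-q}).
\end{equation}
At the \emph{base point} $Q=z^q$, $P=0$, $A=\mathrm{id}$ we have $\bT=0$, and to first order $\sum s_e\zeta^e=\delta P+\delta Q/(q\zeta^q)$. Thus the triples with $\deg P\leq qL$ and $\deg A\leq L+1$ give local coordinates on the space of all $\bT$ with indices at most $qL$. We call a triple \emph{admissible} if no zero of $Q'$ is a zero of $dx$ or of $A'(Q)$.

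\begin{theorem}[Topological recursion with descendants]\label{thm:tr}
Each $h_{g;\mu}$, as a power series at the base point, converges and extends holomorphically to all admissible triples. The forms \eqref{eq:omega} are then the expansions at $z_i=0$ of the differentials of the generalized topological recursion of \cite{ABDKSc} on the curve \eqref{eq:curve}, with residues taken at the zeros of $dx$ and of $A'(Q)$.
\end{theorem}

Two consequences describe the range of the ordinary Chekhov--Eynard--Orantin recursion \cite{EO}.
\begin{itemize}
\item Take $A=\mathrm{id}$, and suppose that the zeros of $dx$ are simple. Then Theorem~\ref{thm:tr} is the ordinary recursion on $x=\log z-P(z)$, $y=Q(z)$. Here $P$ need not be a polynomial in $Q$.
\item With descendants of the unit, the residues at the zeros of $A'(Q)$ cannot be omitted, see Section~\ref{sec:examples}. The ordinary recursion on \eqref{eq:curve} is therefore false in general.
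\end{itemize}
For a non-zero equivariant parameter, however, the ordinary recursion does compute the entire theory. This is Theorem~\ref{thm:equiv}.

The proofs go as follows. Localization splits the equivariant theory into a vertex over $0$, computed in \cite{JPT}, and a rubber over $\infty$, computed in \cite{OPb}. Insertions at the vertex deform the orbifold Lambert curve. This step follows the method of \cite{BDKLM}. The rubber is a diagonal operator on the semi-infinite wedge, and it preserves the $x$--$y$ dual differentials, as in the symplectic duality of \cite{ABDKSb}. We take the non-equivariant limit on the dual side. Finally, we regard the resulting curve as a deformation of $x=\log z-z^N$, $y=z^q$. This resembles the $p$--$q$ duality of \cite{KM}. The theorems of \cite{BKLPS,DKPS,BDKSb} are not used.

The harmonic numbers in $\theta_{qk}$ are those of the Eguchi--Yang potential \cite{EY}. Roots of large order appear in relative Gromov--Witten theory in \cite{JPPZ}. The recursion for the absolute theory of $\PP^1$ in \cite{DOSS,FLZ} is of a different kind from ours: there the curve is fixed, and the descendants are read off from the expansions of the differentials.

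\subsection{Organization of the paper}
Section~\ref{sec:loc} contains the localization formula. Section~\ref{sec:tr} collects what we need on topological recursion and $x$--$y$ duality. Section~\ref{sec:def} treats deformations of the Lambert curve. The equivariant recursion is proved in Section~\ref{sec:equiv}, Theorem~\ref{thm:tr} in Section~\ref{sec:limit}, and Theorem~\ref{thm:elsv} in Section~\ref{sec:elsv}.

\section{Relative invariants of the orbifold line}\label{sec:loc}

We use the conventions of \cite{JPT}, except that the points over $\infty$ are labelled. In particular, $\psi$-classes are taken on the coarse curve, and the space of twisted stable maps to $B\Z_q$ with given monodromies has degree $q^{2g-1}$ over the space of stable curves.

Let $\C^*$ act with tangent weight $t$ at the point $0$ of the coarse line. We lift $\gamma_q$ to the class of the fixed point, with restrictions $t/q$ at $0$ and $0$ at $\infty$. The equivariant invariants are polynomials in $t$. Write
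\begin{equation}\label{eq:T}
\bT=\sum_{k\geq0}\sum_{a=1}^qT_{k,a}\tau_k(\gamma_a)+\sum_{k\geq1}T_k\tau_k(1),\qquad
A(w)=w-\sum_{k\geq1}T_k\frac{w^k}{k!},
\end{equation}
and let $W$ be the compositional inverse of $A$.

\subsection{The vertex}
Consider the fixed locus where the target is not expanded. By the computation of its normal bundle in \cite{JPT}, it contributes to $\langle\prod_{l=1}^m\tau_{k_l}(\gamma_{a_l})\,|\,\mu\rangle_g$ the amount
\begin{multline}\label{eq:vertex}
t^{\sum_l(k_l-1+a_l/q)-(2g-2+n)-|\mu|/q}\;q^{1-g+\sum_i\{\mu_i/q\}-\sum_la_l/q}\prod_{i=1}^n\frac{\mu_i^{\floor{\mu_i/q}}}{\floor{\mu_i/q}!}\\
\times\int_{\oM_{g,(-\mu,a)}(B\Z_q)}\frac{\sum_j(-q)^j\lambda_j^U\ \prod_l\psi_{n+l}^{k_l}}{\prod_i(1-\mu_i\psi_i)} .
\end{multline}
Here $\{\cdot\}$ is the fractional part, and $\lambda_j^U$ are the Hurwitz--Hodge classes of the tangent representation. The unstable integrals have their usual values. For $(g,n,m)=(0,1,1)$ the contribution is
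\begin{equation}\label{eq:unstable}
\frac1\mu\Big(-\frac t\mu\Big)^k\frac{(\mu/t)^j}{j!},\qquad\mu=a+qj .
\end{equation}
On this locus $\tau_k(1)=\frac qt\tau_k(\gamma_q)$. We denote its contribution to $h_{g;\mu}$ by $\tilde h_{g;\mu}$.

At $\bT=0$, the main theorem of \cite{JPT} identifies $\tilde h_{g;\mu}$ with the $q$-orbifold Hurwitz number in which $b$ simple branch points have weight $t^{-b}/b!$. By \cite{BHLM,DLN}, these numbers are computed by the ordinary topological recursion on $x=\log\zeta-\zeta^q/t$, $y=\zeta^q$.

\subsection{The rubber}
Let $|\lambda\rangle$ be the standard basis of the semi-infinite wedge of charge zero. Let $E_{i,j}$ be the matrix units acting on it, and $\alpha_j$ the Heisenberg generators. A collection $h=(h_{g;\mu})$ defines a covector by
\[
\langle h|\exp\Big(\sum_{j\geq1}\frac{p_j\alpha_{-j}}j\Big)|\emptyset\rangle=\exp\Big(\sum_{g,\,n\geq1}\frac{\hbar^{2g-2+n}}{n!}\sum_\mu h_{g;\mu}\,p_{\mu_1}\cdots p_{\mu_n}\Big).
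\]
For a power series $G(y)$ with $G(0)=0$, define the diagonal operator
\[
\mc F_G|\lambda\rangle=\frac1\hbar\sum_{i\geq1}\int_{\hbar(-i+1/2)}^{\hbar(\lambda_i-i+1/2)}G(y)\,dy\ |\lambda\rangle .
\]
For $G=y^r$ this is $\hbar^r$ times the completed $(r+1)$-cycle.

\begin{proposition}\label{prop:loc}
We have $\langle h|=\langle\tilde h|\exp(-\mc F_W/t)$. In particular, each $h_{g;\mu}$ is a polynomial in $1/t$, finitely many $\tilde h_{g';\mu'}$, and finitely many coefficients of $W$.
\end{proposition}

\begin{proof}
Apply relative virtual localization \cite{GV,JPT} to the disconnected theory. The result is the vertex composed with an operator. This operator is the identity plus the rubber integrals of $1/(-t-\Psi)$, where $\Psi$ is the cotangent class of the rubber target at the gluing point. Only the insertions $\tau_k(1)$ contribute on the rubber.

The rubber formula of Okounkov and Pandharipande \cite{OPb} states that
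\[
\delta_{m,0}+\sum_{j\geq0}s^{j+1}\int_{\mathrm{rubber}}\Psi^j\prod_{l=1}^m\psi_l^{k_l}
=e^{s\mc F_y}\sum_{\pi}\prod_{K\in\pi}s\,\mc F_{G_K},\qquad
G_K=\partial_y^{|K|-1}\prod_{l\in K}\frac{y^{k_l}}{k_l!},
\]
where $\pi$ runs over the set partitions of $[m]$. In their notation, $\mc F_{G_K}$ is the coefficient of $\prod z_l^{k_l+1}$ in $(\prod_Kz_l)(\sum_Kz_l)^{|K|-2}\mc E_0(\sum_Kz_l)$. We have dropped the scalar part of $\mc E_0$. It contributes an overall factor, which cancels when we divide by the theory of degree zero.

Put $s=-1/t$ and sum over the insertions. We obtain $\exp(-\mc F_G/t)$ with
\[
G=y+\sum_{m\geq1}\frac1{m!}\partial_y^{m-1}\big(y-A(y)\big)^m .
\]
By Lagrange inversion, $G=W$. The last assertion holds because the coefficient of $y^r$ in $W$ comes with $\hbar^r$.
\end{proof}

\section{Topological recursion and \texorpdfstring{$x$--$y$}{x-y} duality}\label{sec:tr}

\subsection{Definitions and known results}
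We follow \cite{ABDKSc}. Consider a system of symmetric differentials $\omega_{g,n}$ with $\omega_{0,1}=y\,dx$, and put $\omega_n=\sum_g\hbar^{2g-2+n}\omega_{g,n}$. Let $\int_i$ be the formal integral from $x_i-\hbar u_i/2$ to $x_i+\hbar u_i/2$. Define
\begin{equation}\label{eq:W}
\bW^\bullet_n=\prod_{i=1}^n\frac{dx_i}{\hbar u_i}\ \exp\Big(-\sum_iu_iy_i+\sum_{j\geq1}\frac1{j!}\sum_{i_1,\dots,i_j\in[n]}\int_{i_1}\!\cdots\int_{i_j}\omega_j\Big).
\end{equation}
In the terms $\int_i\int_i\omega_{0,2}$ we subtract $dx\,dx'/(x-x')^2$ from the integrand. Let $\bW_n$ be the connected part of $\bW_n^\bullet$. The \emph{dual system} is
\begin{equation}\label{eq:dual}
\omega^\vee_{g,n}=(-1)^n[\hbar^{2g-2+n}]\prod_{i=1}^n\Big(\sum_{j\geq0}\Big(-d_i\frac1{dy_i}\Big)^j[u_i^j]\Big)\bW_n,\qquad(g,n)\neq(0,1).
\end{equation}
We have $\omega^\vee_{0,2}=\omega_{0,2}$. The transformation is triangular: $\omega^\vee_{g,n}-(-1)^n\omega_{g,n}$ involves only differentials with smaller $2g-2+n$.

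Now let $dx,dy$ be rational forms on $\PP^1$. A point where they have orders $i-1$ and $j-1$ is \emph{special} if $i+j>0$ and $(i,j)\neq(1,1)$. Split the special points into two sets $\mc P$ and $\mc P^\vee$. The \emph{generalized topological recursion} $\TR(x,y,\mc P)$ starts from $y\,dx$ and $B$, and sets
\begin{align}
\omega_{g,n+1}(z_0,z_{[n]})&=\sum_{p\in\mc P}\Res_{z=p}\frac{dz_0}{z_0-z}\,\bar\omega_{g,n+1}(z,z_{[n]}),\label{eq:gtr}\\
\bar\omega_{g,n+1}(z,z_{[n]})&=-[\hbar^{2g-1+n}]\sum_{j\geq1}\Big(-d\frac1{dy}\Big)^j[u^ju_1^0\cdots u_n^0]\,\bW_{n+1}.\label{eq:bar}
\end{align}
Here $u$ is the variable attached to $z$. We use three results of \cite[Sections 2--4]{ABDKSc}.
\begin{enumerate}
\item[(a)] The $\omega_{g,n}$ are symmetric. The poles of $\bar\omega_{g,n+1}$ in $z$ lie at special points and at $z_1,\dots,z_n$.
\item[(b)] Let $p\in\mc P$ be a simple zero of $dx$ at which $dy$ is holomorphic and non-zero, and let $\iota$ be the deck transformation of $x$ near $p$. The principal part of $\omega_{g,n+1}$ at $z=p$ is that of
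\begin{equation}\label{eq:ceo}
\frac{\omega_{g-1,n+2}(z,\iota z,z_{[n]})+\sum'\omega_{g_1,|I_1|+1}(z,z_{I_1})\,\omega_{g_2,|I_2|+1}(\iota z,z_{I_2})}{(y(z)-y(\iota z))\,dx(z)} .
\end{equation}
The sum is over $g_1+g_2=g$ and $I_1\sqcup I_2=[n]$, without the terms containing $\omega_{0,1}$. If all zeros of $dx$ are of this kind and $\mc P$ is their set, we get the \emph{ordinary} recursion.
\item[(c)] The dual of $\TR(x,y,\mc P)$ is $\TR(y,x,\mc P^\vee)$.
\end{enumerate}

For all our curves, $0\in\mc P^\vee$ and $\infty$ is not special. Let $U$ be a union of small discs around $\mc P^\vee$ whose closure avoids $\mc P$. By (a) and the residue theorem, for $z_0,\dots,z_n\in U$ we have
\begin{equation}\label{eq:contour}
\omega_{g,n+1}(z_0,z_{[n]})=\frac{dz_0}{2\pi\mathrm i}\oint_{\partial U}\frac{\bar\omega_{g,n+1}(z,z_{[n]})}{z-z_0}.
\end{equation}
By induction, the expansions at $0$ depend holomorphically on the curve, as long as $\mc P^\vee$ stays in $U$ and $\mc P$ stays outside its closure. Points of $\mc P^\vee$ may collide with each other. Points of $\mc P$ may collide or go to infinity.

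\subsection{Formal systems}
By a \emph{formal system} we mean the forms \eqref{eq:omega} attached to any numbers $h_{g;\mu}$ for which $y=\sum_\mu\mu\,h_{0;\mu}X^\mu$ is non-zero. We put $x=\log X$. If $z$ is any formal coordinate at $X=0$, then \eqref{eq:W} and \eqref{eq:dual} make sense over the ring $\C[[z_1,\dots,z_n]][z_i^{-1},(z_i-z_j)^{-1}]$. We expand elements of this ring in the region $|z_1|\gg\dots\gg|z_n|$.

\begin{lemma}\label{lem:compare}
Let $dx,dy$ be rational, with $x-\log z$ and $y$ holomorphic at $0$. Let $\mc B$ be a set of simple zeros of $dy$ at which $dx$ is holomorphic and non-zero, and put $\mc P^\vee=\mc B\cup\{0\}$. Let $\omega$ be a formal system with $\omega_{0,1}=y\,dx$ and $\omega_{0,2}=B$. Suppose that its stable duals are expansions of rational forms with poles only at $z_i\in\mc P^\vee$. Suppose also that their principal parts at $\mc B$ are given by \eqref{eq:ceo} with $x$ and $y$ exchanged. Then $\omega$ is the expansion of $\TR(x,y,\mc P)$.
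\end{lemma}

\begin{proof}
Let $\omega'=\TR(x,y,\mc P)$. Assume that $\omega$ and $\omega'$ agree for smaller values of $2g-2+n$. Then so do their duals, and
\[
\omega^\vee_{g,n}-\omega'^{\vee}_{g,n}=(-1)^n(\omega_{g,n}-\omega'_{g,n}).
\]
By (b) and (c), the left-hand side is a rational form whose only possible poles are at $z_i=0$. The right-hand side is a power series. Since $\PP^1$ has no non-zero holomorphic forms, both sides vanish.
\end{proof}

The next lemma is a version of symplectic duality \cite{ABDKSb}. We prove it in the form we need, with the techniques of \cite{BDKSa,ABDKSa}.

\begin{lemma}\label{lem:diag}
Let two formal systems satisfy $\langle h|=\langle\tilde h|\exp(\mc F_G)$. Identify their coordinates by $x=\tilde x-G(\tilde y)$. Then $y=\tilde y$, and the two systems have the same dual. In particular, $\omega_{0,2}=\tilde\omega_{0,2}$.
\end{lemma}

\begin{proof}
Put $\varsigma(w)=e^{w/2}-e^{-w/2}$ and $\mc E_{-\mu}(w)=\sum_le^{wl}E_{l+\m\mu/2,l-\mu/2}+\delta_{\mu,0}/\varsigma(w)$. The boson--fermion correspondence gives
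\[
\sum_{\mu\in\Z}X^\mu\mc E_{-\mu}(w)=\frac1{\varsigma(w)}\exp\Big(\sum_{j\geq1}\frac{\varsigma(jw)}jX^j\alpha_{-j}\Big)\exp\Big(\sum_{j\geq1}\frac{\varsigma(jw)}jX^{-j}\alpha_j\Big).
\]
We put a product of such operators in normal order and obtain
\begin{equation}\label{eq:fock}
\sum_{\mu\in\Z^n}X^\mu\,\langle h|\prod_{i=1}^n\mc E_{-\mu_i}(\hbar u_i)|\emptyset\rangle\prod_idx_i=e^{u\cdot y}\,\bW_n^\bullet .
\end{equation}
The commutators supply the term $dX\,dX'/(X-X')^2$ of $\omega_{0,2}$ between different indices. The same term, regularized at a single index, changes $\hbar u_i$ into $\varsigma(\hbar u_i)$.

Consider one-forms that are polynomial in $u$ and $v$, modulo the image of $\nabla=d+u\,dy-v\,dx$. We have
\[
u\alpha\equiv-(d-v\,dx)(\alpha/dy),\qquad v\alpha\equiv(d+u\,dy)(\alpha/dx).
\]
Since $\nabla$ raises both degrees by one, each class has exactly one representative free of $v$ and exactly one free of $u$. Let $\sT$ send the first to the second. Extend this bijection by $\sT(dx/u)=dy/v$, noting that $dy/v-dx/u=\nabla(1/uv)$. Then
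\begin{equation}\label{eq:Tprop}
[v^0]\sT=\sum_{j\geq0}\Big(-d\frac1{dy}\Big)^j[u^j],\qquad
\Res e^{uy}X^{-\mu}\alpha=\Res e^{uy}X^{-\mu}(\sT\alpha)|_{v=\mu}
\end{equation}
for every non-zero integer $\mu$. We can apply $\sT$ in each variable of $\bW_n^\bullet$, since the residue at $u_i=0$ is $dx_i$ times a form independent of $z_i$. Let $\tilde{\mc V}_n$ be the result for the system $\tilde h$ and the pair $(\tilde x,\tilde y)$.

Fix $\mu\in(\Z\setminus0)^n$ and put $E_l=\prod_iE_{l_i+\mu_i/2,\,l_i-\mu_i/2}$. Only finitely many $E_l|\emptyset\rangle$ are non-zero. Comparing Taylor coefficients in $u$ in \eqref{eq:fock} and \eqref{eq:Tprop}, we get
\begin{equation}\label{eq:moment}
\sum_l\phi(\hbar l)\,\langle\tilde h|E_l|\emptyset\rangle=\Res\phi(\tilde y)\,\tilde X^{-\mu}\,\tilde{\mc V}_n|_{v=\mu}
\end{equation}
for every polynomial $\phi$ in $n$ variables. At each order in $\hbar$, only finitely many monomials contribute. So \eqref{eq:moment} also holds for $\phi\in\C[[y_1,\dots,y_n,\hbar]]$.

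Define
\[
C(v,y)=\exp\Big(\frac1\hbar\int_{y-\hbar v/2}^{y+\hbar v/2}G-vG(y)\Big)=1+O(\hbar^2v^3).
\]
The operator $\exp(\mc F_G)$ multiplies $E_l|\emptyset\rangle$ by the value of $\prod_ie^{\mu_iG(y_i)}C(\mu_i,y_i)$ at $y=\hbar l$. Take this product times $e^{u\cdot y}$ for $\phi$, and put $\mc V_n=\tilde{\mc V}_n\prod_iC(v_i,\tilde y_i)$. Then
\[
\langle h|\prod_i\mc E_{-\mu_i}(\hbar u_i)|\emptyset\rangle=\Res e^{u\cdot\tilde y}X^{-\mu}\mc V_n|_{v=\mu}=\Res e^{u\cdot\tilde y}X^{-\mu}\,\sT^{-1}\mc V_n ,
\]
where $\sT$ now refers to $(x,\tilde y)$. Hence $\prod_i\partial_{x_i}$ annihilates
\[
\big(e^{u\cdot y}\bW_n^\bullet-e^{u\cdot\tilde y}\sT^{-1}\mc V_n\big)\big/\textstyle\prod_idx_i .
\]
For $n=1$, the coefficient of $\hbar^{-1}u^0$ gives $y=\tilde y$, as both vanish at $0$. The operator $\partial_{x_i}+u_i\,dy_i/dx_i$ is injective on Laurent polynomials in $u_i$. Therefore $\sT\bW_n^\bullet=\mc V_n$.

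Finally, $\tilde{\mc V}_n$ has at most simple poles in each $v_i$. So it has the same coefficient of $v_1^0\cdots v_n^0$ as $\mc V_n$. By \eqref{eq:Tprop}, taking connected parts gives the equality of the duals.
\end{proof}

\section{Deformations of the Lambert curve}\label{sec:def}

\subsection{A residue pairing}
Fix $N\geq1$ and $t\neq0$. Let $\omega^\circ_{g,n}$ be given by the ordinary recursion on $x=\log\zeta-\zeta^N/t$, $y=\zeta^q$. For $1\leq a\leq N$ and $k\geq0$ define
\[
f_{0,a}=\frac{\zeta^a}a,\qquad f_{k+1,a}=-t\int_0^\zeta f_{k,a}\,dx,\qquad
\xi_{k,a}=\Big(\frac1t\partial_x\Big)^k\frac{N\zeta^{N-a}}{t-N\zeta^N}.
\]
The polynomial $f_{k,a}$ has degree $Nk+a$, and the $f_{k,a}$ form a basis of $\zeta\,\C[t,\zeta]$ over $\C[t]$. Lagrange inversion gives
\begin{equation}\label{eq:expansions}
f_{k,a}=\sum_{\substack{j\geq0\\ \nu=a+Nj}}\frac1\nu\Big(-\frac t\nu\Big)^k\frac{(\nu/t)^j}{j!}X^\nu,\qquad
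d\xi_{k,a}=\frac Nt\sum_{\substack{\nu\geq1\\ \nu\equiv-a\ (N)}}\frac{(\nu/t)^{\floor{\nu/N}+k}}{\floor{\nu/N}!}\,d(X^\nu).
\end{equation}

Put $(f,\omega)=-\Res_{\zeta=\infty}f\omega$. We claim that
\begin{equation}\label{eq:pairing}
(f_{k,a},d\xi_{l,a'})=\delta_{k,l}\delta_{a,a'},\qquad(f,B(\cdot,\zeta))=df(\zeta)
\end{equation}
for every polynomial $f$. The second identity is Cauchy's formula. In the first, integration by parts lowers $k$ and $l$ simultaneously, so we may assume that one of them is zero. If $k>l=0$, the form $\xi_{0,a'}\,df_{k,a}$ is polynomial and has no residue. If $k=0$, we use $\xi_{l,a'}=-\delta_{l,0}\zeta^{-a'}+O(\zeta^{-a'-N})$.

\subsection{Variation of the curve}
Consider the curves $x=\log z-R(z)/t$, $y=y(z)$. Here $R$ is monic of degree $N$, and $y$ is a polynomial of bounded degree with $y(0)=0$. For $(R,y)$ close to $(z^N,z^q)$, relate $z$ to $\zeta$ by
\begin{equation}\label{eq:zzeta}
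R(z)-t\log z=\zeta^N-t\log\zeta .
\end{equation}
With $z=\zeta e^\eta$, this reads $(R(\zeta e^\eta)-\zeta^N-t\eta)/(N\zeta^N-t)=0$. The implicit function theorem gives a small solution $\eta$, holomorphic on the complement in $\PP^1$ of small discs around the roots of $N\zeta^N=t$. It vanishes at $\infty$. The coefficients of its expansion there are polynomials in $t$ and the coefficients of $R$.

Let $[\,\cdot\,]_+$ denote the polynomial part of a form at $\zeta=\infty$. Define a polynomial $f$ by
\begin{equation}\label{eq:f}
df=\big[(y(z)-\zeta^q)\,dx\big]_+,\qquad f(0)=0 .
\end{equation}

\begin{lemma}\label{lem:shift}
Write the differentials of the ordinary recursion on the deformed curve in the coordinate $\zeta$. Their Taylor series in $(R-z^N,\,y-z^q)$ are
\[
\omega_{g,n}=\sum_{m\geq0}\frac1{m!}\big(f^{\otimes m},\omega^\circ_{g,n+m}\big).
\]
\end{lemma}

\begin{proof}
Let $\delta$ be a derivative in the parameters at fixed $x$, and let a dot denote the same derivative at fixed $z$. Put $F=\int_0^zy\,dx$. Then $\delta F=\dot F-y\dot x$ is a polynomial in $z$. We first show that
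\[
\Delta_{g,n}\coloneqq\delta\omega_{g,n}-(\delta F,\omega_{g,n+1})
\]
vanishes. This is the variation formula of \cite{EO}, which we check in our setting. Cauchy's formula gives $\Delta_{0,1}=0$.

We argue by induction on $2g-2+n$, using the loop equations \cite{BEO} at a zero $p$ of $dx$. They say that two expressions are holomorphic in $x$ near $x(p)$. The first is $(\omega_{g,n}(z,\cdot)+\omega_{g,n}(\iota z,\cdot))/dx$. The second is the numerator of \eqref{eq:ceo} for $\omega_{g,n}$, with the terms containing $\omega_{0,1}$ restored, divided by $dx^2$.

Apply $\delta$ to these expressions. Subtract the corresponding expressions with one more variable, paired with $\delta F$ in that variable. By the induction hypothesis, $D=\Delta_{g,n}(z,\cdot)/dx$ is such that
\[
D(z)+D(\iota z)\qquad\text{and}\qquad y(\iota z)D(z)+y(z)D(\iota z)
\]
are holomorphic. Thus $D$ has at most a simple pole, and $\Delta_{g,n}$ is holomorphic at $p$.

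The operator $\delta$ differs from the dot by the Lie derivative, in all variables, along the vector field $\dot x/dx$. This field is holomorphic away from the zeros of $dx$, including at $0$ and $\infty$. Moreover, $\delta B$ has no pole on the diagonal. So $\Delta_{g,n}$ has no poles at all, and it vanishes.

The function $\delta F-\delta f$ and the forms $\omega_{g,n+1}$ are holomorphic at $\infty$. Hence $\delta\omega_{g,n}=(\delta f,\omega_{g,n+1})$. The series in the statement satisfy the same equations and have the same initial values. These data determine the Taylor coefficients, order by order.
\end{proof}

\section{Topological recursion for equivariant descendants}\label{sec:equiv}

In this section $t\neq0$ and $N=q$. Let $Q$ be monic of degree $q$, let $y(z)$ be a polynomial, and let $W(y)$ be an invertible power series. All three vanish at $0$. Put
\begin{equation}\label{eq:eqcurve}
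\tilde x=\log z-\frac{Q(z)}t,\qquad x=\log z+\frac{W(y(z))-Q(z)}t .
\end{equation}
We define the times $T_k$ by $A=W^{-1}$ and \eqref{eq:T}. We define the times $T_{k,a}$ by
\begin{equation}\label{eq:eqtimes}
\sum_{k,a}T_{k,a}\,df_{k,a}+\frac qt\sum_kT_k\,df_{k,q}=\big[(y(z)-\zeta^q)\,d\tilde x\big]_+ ,
\end{equation}
where $z$ and $\zeta$ are related by \eqref{eq:zzeta} with $R=Q$. All times vanish at $Q=y=z^q$, $W=\mathrm{id}$.

\begin{proposition}\label{prop:vertex}
The series $\tilde h_{g;\mu}$ are Taylor series of rational functions of $t$ and the coefficients of $Q$ and $y$. Suppose that the zeros of $d\tilde x$ are simple and are not zeros of $dy$. Then the values of these functions form the expansion in $e^{\tilde x}$ of the ordinary recursion for $(\tilde x,y)$.
\end{proposition}

\begin{proof}
Under the stated condition, the expansion coefficients of the recursion are regular rational functions of the parameters. The condition holds at $Q=y=z^q$. It remains to identify the Taylor series there.

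In \eqref{eq:vertex}, compare an additional part $\nu\equiv-a\pmod q$ with an additional insertion $\tau_k(\gamma_a)$. In the stable range, the former equals
\[
\frac qt\sum_{k\geq0}\frac{(\nu/t)^{\floor{\nu/q}+k}}{\floor{\nu/q}!}\,\tau_k(\gamma_a).
\]
The vertex without insertions is generated by $\omega^\circ$. So, by \eqref{eq:expansions} and \eqref{eq:pairing}, pairing one variable of $\omega^\circ$ with $f_{k,a}$ inserts $\tau_k(\gamma_a)$. For $\omega^\circ_{0,2}$ the same follows from \eqref{eq:unstable}. Now apply Lemma~\ref{lem:shift} and \eqref{eq:eqtimes}.
\end{proof}

\begin{theorem}\label{thm:equiv}
Fix $t\neq0$ and $d\geq q$. Let $\deg y\leq d$, and let $W$ be a polynomial of bounded degree. Then every equivariant series $h_{g;\mu}$ is the Taylor series of a rational function of the coefficients of $Q$, $y$ and $W$.

Suppose that $\deg y=d$, and that the zeros of $dx$ are simple and are not zeros of $dy$. Then these functions are regular, and \eqref{eq:omega} is the expansion in $X=e^x$ of the ordinary topological recursion for $(x,y)$, with $x$ as in \eqref{eq:eqcurve}.
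\end{theorem}

\begin{proof}
Rationality follows from Propositions~\ref{prop:loc} and~\ref{prop:vertex}. Take generic coefficients first, and let $\mc B$ be the set of zeros of $dy$.

By Proposition~\ref{prop:vertex} and (c), the dual of the vertex system is $\TR(y,\tilde x,\mc B\cup\{0\})$. Apply Lemma~\ref{lem:diag} with $G=-W/t$. It shows that the system \eqref{eq:omega} has $\omega_{0,1}=y\,dx$, $\omega_{0,2}=B$, and the same dual.

At a point of $\mc B$, the dual version of \eqref{eq:ceo} involves $\tilde x$ only through $\tilde x(z)-\tilde x(\iota z)$, where $\iota$ is the deck transformation of $y$. This difference equals $x(z)-x(\iota z)$. Lemma~\ref{lem:compare} therefore proves the theorem for generic coefficients.

The remaining cases follow from the holomorphic dependence given by \eqref{eq:contour}. Indeed, the zeros of $dy$ vary continuously when $\deg y=d$, and they stay away from the zeros of $dx$.
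\end{proof}

\begin{remark}
Theorem~\ref{thm:equiv} determines all equivariant descendant invariants. Write $\delta y=\delta Q-t\,\delta P$. The linearization of the right-hand side of \eqref{eq:eqtimes} is then $\delta Q\,d\zeta/\zeta-t\,\delta P\,d\tilde x$. So the coefficients of $Q$ and $y$ account for all $T_{k,a}$ except $T_{0,q}$, and those of $W$ account for the $T_k$. By Proposition~\ref{prop:loc}, truncating $W$ at a high order does not change a given $h_{g;\mu}$. The divisor and string equations supply $\tau_0(\gamma_q)$ and $\tau_0(1)$.
\end{remark}

\section{Topological recursion in the non-equivariant limit}\label{sec:limit}

We now prove Theorem~\ref{thm:tr}. By \eqref{eq:contour}, the expansion coefficients $h^{\TR}_{g;\mu}$ of the recursion are holomorphic on the set of admissible triples. Here $\mc P^\vee$ is the set of zeros of $zQ'(z)$. We have to show that $h_{g;\mu}$ is the Taylor series of $h^{\TR}_{g;\mu}$ at the base point.

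\subsection{An equivariant lift}
The divisor equation reads $(\partial_{s_0}-\sum_ec_e\partial_{s_e})h_{g;\mu}=|\mu|\,h_{g;\mu}$. Hence the substitution $P\mapsto P+\kappa A'(Q)$ multiplies $h_{g;\mu}$ by $e^{\kappa|\mu|}$. It does the same to $h^{\TR}_{g;\mu}$, since it replaces $x$ by $x-\kappa$. We may therefore assume that $P(0)=0$. After enlarging the bound on $\deg A$, we may also assume that generic triples satisfy $q\deg A>\deg P$.

Consider the equivariant data
\[
Q,\qquad y_t=A(Q)-tP,\qquad W=A^{-1}.
\]
Now $W$ is only a power series, which is allowed in Propositions~\ref{prop:loc} and~\ref{prop:vertex}.

\begin{lemma}\label{lem:times}
The corresponding times are polynomials in $t$ and the coefficients of $Q,P,A$. At $t=0$ they specialize to \eqref{eq:times}.
\end{lemma}

\begin{proof}
Equation \eqref{eq:eqtimes} can be written as
\[
\sum_{k,a}T_{k,a}\,df_{k,a}=\Big[\frac{\zeta^q-q\sum_{k\geq0}T_{k+1}f_{k,q}-y_t}t\,(q\zeta^q-t)\frac{d\zeta}\zeta\Big]_+ .
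\]
Induction on $k$, and equation \eqref{eq:zzeta}, give respectively
\begin{align*}
qf_{k,q}&=\frac{\zeta^{q(k+1)}}{(k+1)!}-\frac tqH_k\frac{\zeta^{qk}}{k!}+O(t^2),\\
y_t&=A(\zeta^q)+tA'(\zeta^q)\log\frac z\zeta-tP(z)+O(t^2).
\end{align*}
So the numerator is divisible by $t$. At $t=0$ the right-hand side becomes
\[
\Big(\sum_es_e\zeta^e+\frac1q\sum_kH_kc_{qk}\zeta^{qk}\Big)d(\zeta^q),\qquad c_{qk}=\frac{T_{k+1}}{k!}.
\]
At $t=0$ we also have $q\,(a/q)_k\,df_{k,a}=\zeta^{q(k-1)+a}\,d(\zeta^q)$. Comparing coefficients gives $\bT=\sum s_e\sigma_e+\sum c_e\theta_e$.
\end{proof}

For these times, the equivariant $h_{g;\mu}$ is a power series in $(Q-z^q,P,A-\mathrm{id})$ with coefficients in $\C[t]$. By Propositions~\ref{prop:loc} and~\ref{prop:vertex}, it is also rational. So $D\,h_{g;\mu}=E$ for coprime polynomials $D,E$ in $t$ and the coefficients. If $t$ divided $D$, it would divide $E$. Hence $D|_{t=0}\neq0$.

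It therefore suffices to prove that $\lim_{t\to0}E/D=h^{\TR}_{g;\mu}$ for all triples outside countably many hypersurfaces. By continuity we then have $D|_{t=0}\,h^{\TR}_{g;\mu}=E|_{t=0}$ near the base point, and this identifies the Taylor series.

\subsection{The limit of the dual recursion}
Fix such a triple. We may assume that all these limits exist, and that $y_0'=A'(Q)Q'$ has simple zeros, none of them at $0$. For small $t\neq0$, the zeros of $d\tilde x$ are simple and close to those of $zQ'$. At these zeros $y_t'=t(A'(Q)/z-P')$, which is non-zero by admissibility.

As in the proof of Theorem~\ref{thm:equiv}, the equivariant system has $\omega_{0,1}=y_t\,dx_t$ and $\omega_{0,2}=B$, where $x_t=\tilde x+W(y_t)/t$. Its dual is
\[
\omega^\vee(t)=\TR\big(y_t,\ \tilde x,\ \{0\}\cup\{dy_t=0\}\big).
\]
The series $x_t-\log z$ tends coefficientwise to $-P/A'(Q)$. Hence the expansions of $\omega^\vee_{g,n}(t)$ converge to the duals of the limiting formal system.

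For stable $(g,n)$, there is an integer $K$ independent of $t$ such that $\omega^\vee_{g,n}(t)\prod_i(z_iy_t'(z_i))^K$ is a polynomial form. Its degree is bounded, and $\deg y_t$ is constant. So the convergence holds for the rational forms themselves. The limits have poles only at $0$ and at the zeros of $y_0'$.

Let $\beta$ be a zero of $y_0'$, and let $\iota_t$ be the deck transformation of $y_t$ near $\beta$. The principal part of $\omega^\vee_{g,n}(t)$ near $\beta$ is given by the dual version of \eqref{eq:ceo}. We write it as an integral over a fixed small circle around $\beta$. The denominator of the integrand is $(\tilde x(z)-\tilde x(\iota_tz))\,dy_t$. There are two cases.
\begin{itemize}
\item Suppose that $A'(Q(\beta))=0$. Then $t(\tilde x(z)-\tilde x(\iota_tz))$ tends to $Q(\iota_0z)-Q(z)$. This has no zeros on the circle, since $Q'(\beta)\neq0$. So the principal part tends to zero.
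\item Suppose that $Q'(\beta)=0$. Let $W_\beta$ be the local inverse of $A$ near $Q(\beta)$. Adding $W_\beta(y_t)/t$ to $\tilde x$ does not change the denominator. The sum tends to the function $x$ of \eqref{eq:curve}. So the limiting principal part is given by \eqref{eq:ceo} for the pair $(y_0,x)$.
\end{itemize}
Lemma~\ref{lem:compare} now applies to the limiting system, with $\mc B$ the set of zeros of $Q'$. The remaining special points of \eqref{eq:curve}, other than $0$, are the zeros of $dx$ and of $A'(Q)$. This proves Theorem~\ref{thm:tr}.\qed

\section{The ELSV formula with descendants}\label{sec:elsv}

Let $\omega^\circ$ be as in Section~\ref{sec:def}, with $N\geq q$ and $t=1$. We use the main result of \cite{LPSZ}. For $\chi=2g-2+M>0$, it states that the coefficient of $\prod_id(X_i^{\nu_i})$ in $\omega^\circ_{g,M}$ is
\begin{equation}\label{eq:lpsz}
\frac{N^{\chi+(q\chi+|\nu|)/N}}{q^\chi}\prod_{i=1}^M\frac{(\nu_i/N)^{\floor{\nu_i/N}}}{\floor{\nu_i/N}!}\int_{\oM_{g,M}}\frac{\mathrm C^{N,q}_g(\bar\nu_1,\dots,\bar\nu_M)}{\prod_i(1-\frac{\nu_i}N\psi_i)}
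\end{equation}
if $N$ divides $q\chi+|\nu|$, and zero otherwise.

We work over $\Lambda=\C[\epsilon_1,\dots,\epsilon_m]/(\epsilon_1^2,\dots,\epsilon_m^2)$. Holomorphic functions of the parameters are evaluated on $\Lambda$ by Taylor expansion. For $K\subseteq[m]$ put
\[
\epsilon_K=\prod_{l\in K}\epsilon_l,\qquad w_K=\sum_{l\in K}\max(e_l,0)\leq N-q .
\]
We say that a Laurent series at infinity has \emph{weight at most $d$} if the coefficient of each $\epsilon_K$ is $O(z^{d+w_K})$. These bounds add under multiplication.

\begin{proof}[Proof of Theorem~\ref{thm:elsv}]
Define $A$ by $A'(\zeta^q)=1-\sum_{l\in J}\epsilon_l\zeta^{e_l}$. We look for polynomials $Q=z^q+\cdots$ and $R=sz^N+\cdots$ with $Q(0)=0$, whose lower coefficients are nilpotent elements of $\Lambda[s]$. With $\zeta=Q^{1/q}$, we require that
\[
S(\zeta)\coloneqq R(z)-\log\frac z\zeta-s\zeta^N
\]
have weight at most $0$ and satisfy
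\begin{equation}\label{eq:S}
A'(\zeta^q)\,S(\zeta)=\sum_{l\in I}\epsilon_l\zeta^{e_l}+O(\zeta^{-q}).
\end{equation}

We find the coefficients $Q_K,R_K$ of $\epsilon_K$ by induction on $K$. Equation \eqref{eq:S} prescribes $S_K$ modulo $O(\zeta^{-q})$, and the prescribed value is $O(\zeta^{w_K})$ with $w_K<N$. On the other hand,
\[
S_K=R_K(\zeta)+(1-sN\zeta^N)\frac{Q_K(\zeta)}{q\zeta^q}+O(\zeta^{N-1}),
\]
where the last term depends only on the proper subsets of $K$. Since $N\geq q$, we can choose $Q_K$ to match the powers $\zeta^{1-q},\dots,\zeta^{-1}$. We then choose $R_K$ to match $\zeta^0,\dots,\zeta^{N-1}$.

Apply Theorem~\ref{thm:tr} with $P=A'(Q)R$. By \eqref{eq:times} and \eqref{eq:S},
\[
\bT=s\sigma_N+\sum_{l\in I}\epsilon_l\sigma_{e_l}+\sum_{l\in J}\epsilon_l(\theta_{e_l}-s\sigma_{N+e_l}).
\]
The series $h_{g;\mu}$ is polynomial in $s$ for dimension reasons. The triple at $\epsilon=0$ is admissible for every $s$. So we may set $s=1$. The left-hand side of \eqref{eq:elsv} is then the coefficient of $\epsilon_{[m]}$ in $h_{g;\mu}$, and the curve is
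\begin{equation}\label{eq:artin}
x=\log z-R(z),\qquad y=A(Q(z)).
\end{equation}
We need the following lemma, which is proved below.

\begin{lemma}\label{lem:stable}
Over $\Lambda$, the differentials of Theorem~\ref{thm:tr} for the curve \eqref{eq:artin} are those of the ordinary recursion.
\end{lemma}

We can therefore use Lemma~\ref{lem:shift}. To avoid a clash of notation, denote the coordinate of that lemma by $\rho$. Thus
\[
x=\log\rho-\rho^N=\log\zeta-\zeta^N-S(\zeta),\qquad y=A(\zeta^q).
\]
Lagrange inversion gives
\[
(y-\rho^q)\,dx=\big(A(\rho^q)-\rho^q\big)dx+S(\rho)A'(\rho^q)\,d(\rho^q)
+d\sum_{j\geq2}\frac1{j!}\partial_x^{j-2}\big(S(\rho)^j\partial_xA(\rho^q)\big).
\]
The last sum has weight at most $q-N$. Since $w_K\leq N-q$, it is bounded at infinity and does not contribute to \eqref{eq:f}. The other two terms give
\[
f=q\sum_{l\in I}\epsilon_l\,f_{0,q+e_l}+q\sum_{l\in J}\epsilon_l\,f_{1,q+e_l},\qquad1\leq q+e_l\leq N .
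\]

So the coefficient of $\epsilon_{[m]}$ in $\omega_{g,n}$ is $\omega^\circ_{g,n+m}$ paired with these $m$ polynomials. Compare \eqref{eq:lpsz} with \eqref{eq:expansions} and \eqref{eq:pairing}. Pairing a variable with $q\,f_{k,q+e}$ produces a marked point with twist $q+e$ and the factor $N^{1-e/N}(\psi/N)^k$. Multiplying these factors gives \eqref{eq:elsv}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stable}]
Assume that the two systems agree for smaller Euler characteristic. Then they have the same $\bar\omega_{g,n+1}$. Its coefficients in $\Lambda$ have poles only at $0$, at $z_1,\dots,z_n$, at the roots of $Nz^N=1$, and at $\infty$. The ordinary recursion collects the principal parts at the roots. Formula \eqref{eq:contour}, with $U$ a small disc around $0$, also collects the principal part at $\infty$. We show that there is none.

The function $z\,dx/dz$ has weight at most $N$, and its inverse has weight at most $-N$. The same holds for $z\,dy/dz$ with $q$ in place of $N$. Assign weight $-q$ to the variable $u$ in \eqref{eq:bar}. We estimate the terms containing $u$ in the exponent of \eqref{eq:W}.

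The stable differentials and the forms $B(z,z_i)$ are holomorphic at $\infty$. So their terms of order $u^j$ have weight at most $-j(N+q)$. The same bound holds for the regularized $B$. Indeed, its term of order $u^j$ is a polynomial in the ratios $\partial_x^{i+1}z/\partial_xz$, homogeneous of degree $j$ when the $i$-th ratio has degree $i$. Finally, $\omega_{0,1}$ contributes multiples of $u^{2j+1}\partial_x^{2j}y$ with $j\geq1$. These have weight at most $-2j(N+q)$.

Consequently every term of the exponential that is divisible by $u^2$ has weight at most $-2(N+q)$. The prefactor $dx/u$ is $dz/z$ times a function of weight at most $N+q$. Replacing $u$ by $-d\frac1{dy}$ preserves these bounds. So the coefficient of $\epsilon_K$ in $\bar\omega_{g,n+1}$ is $O(z^{w_K-N-q})\,dz/z$, which is holomorphic at $\infty$.
\end{proof}

\subsection{Example: \texorpdfstring{$(g,n)=(1,1)$}{(g,n)=(1,1)}}\label{sec:examples}
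Take $q=1$, $P=0$ and $A(w)=w-cw^3/3$, so that $\bT=c\,\theta_2$. Then $x=\log z$ has no critical points, and the ordinary recursion gives $\omega_{1,1}=0$. Equation \eqref{eq:bar}, however, gives
\[
\bar\omega_{1,1}=-\frac1{24}\,d\Big(\frac1{zA'(z)}+\partial_y^2\big(zA'(z)\big)\Big).
\]
Removing the pole at $0$ leaves $\omega_{1,1}=\frac c8\,dz+O(c^2)$. Hence $\langle\theta_2\,|\,(1)\rangle_1=\frac18$, and the additional residues in Theorem~\ref{thm:tr} are necessary.

Theorem~\ref{thm:elsv} gives the same number for every $N\geq3$. By Chiodo's formula, with $B_2$ the second Bernoulli polynomial,
\[
N\int_{\oM_{1,2}}\frac{\mathrm C^{N,1}_1(N-1,3)\,\psi_2}{1-\psi_1/N}
=N\Big(\frac N{48}\big(B_2(\tfrac3N)-B_2(\tfrac1N)\big)-\frac1{24N}+\frac1{24}\Big)=\frac18 .
\]
For an independent check, note that $\theta_2=2\tau_3(1)+3\tau_2(\mathrm{pt})$. The completed $3$-cycle gives $\langle\tau_2(\mathrm{pt})\,|\,(1)\rangle_1=\frac1{24}$. The Virasoro constraint $L_2$ of \cite{OPb} gives $6\langle\tau_3(1)\,|\,(1)\rangle_1=-\frac{11}{24}+\frac12-\frac1{24}=0$. The total is again $\frac18$.

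\end{document}
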